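\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\d{{\rm d}}\def\eps{\varepsilon}\def\div{{\rm div}}\def\1{\mathbf 1}
\def\C{\mathcal C}\def\L{\mathcal L}\def\nn{\mathsf n}\def\B{\mathsf B}

\title{The exact rate of propagation of chaos for multi-species moderately interacting particles up to Newtonian singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebraic rate of propagation of chaos in $L^1$ for multi-species Brownian particles in $\R^d$, $d\ge3$. The particles interact through attractive or repulsive potentials $|x|^{-s}$, $0<s\le d-2$, mollified at scale $\eps=N^{-\ell}$. For $\ell\le 1/s$ and any interaction matrix, the exponent is $\min\{2\ell,1\}$. For $\ell>1/s$ and matrices in detailed balance, it is $\min\{2\ell,1,(d-2)/s-1\}$, where the last term is due to bound pairs. Matching lower bounds hold for all $d$, $s$ and $\ell$. The only assumption on the limiting solution is that it is bounded and integrable. The proof truncates the hierarchy of correlation errors by a stopping time argument and uses a parity cancellation in the pair correlation.
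\end{abstract}

Aggregation-Diffusion Equations, Mean-Field Limit, Optimal Rates

\section{Introduction}
Aggregation-diffusion systems describe populations that diffuse and attract or repel each other at long range. For $n$ species on $\R^d$, $d\geq3$, they take the form
\begin{equation}\label{pde}
\partial_t\bar f_\alpha=\sum_{\beta=1}^n a_{\alpha\beta}\,\div(\bar f_\alpha\nabla V*\bar f_\beta)+\sigma_\alpha\Delta\bar f_\alpha,\qquad \bar f_\alpha(0)=\bar f^0_\alpha .
\end{equation}
Examples are the Keller--Segel model and the two-component plasma. We assume:
\begin{itemize}
\item[(H1)] $(a_{\alpha\beta})$ is a real matrix, with negative entries meaning attraction;
\item[(H2)] $V(x)=|x|^{-s}$ with $0<s\le d-2$;
\item[(H3)] $\sigma_\alpha>0$;
\item[(H4)] each $\bar f_\alpha^0$ is a bounded probability density.
\end{itemize}
In the moderate regime, which goes back to Oelschl\"ager \cite{O}, one approximates \eqref{pde} by $N$ particles of each species,
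\begin{equation}\label{X}
\d X_{\alpha,i}=-\frac1N\sum_{\beta=1}^n\sum_{j=1}^Na_{\alpha\beta}\nabla V^\eps(X_{\alpha,i}-X_{\beta,j})\,\d t+\sqrt{2\sigma_\alpha}\,\d B_{\alpha,i},\qquad X_{\alpha,i}(0)=Z_{\alpha,i},
\end{equation}
where
\begin{itemize}
\item[(H5)] $V^\eps=V*\eps^{-d}\chi(\cdot/\eps)$ for a radial probability density $\chi\in C_c^\infty(B_1)$, and $\eps=N^{-\ell}$ with $\ell>0$;
\item[(H6)] the $Z_{\alpha,i}$ are independent, with laws $\bar f^0_\alpha$;
\item[(H7)] the $B_{\alpha,i}$ are independent Brownian motions, independent of the $Z_{\alpha,i}$.
\end{itemize}

\begin{definition}
For $\mathbf k=(k_1,\dots,k_n)$, the marginal $f^{(\mathbf k)}_{N,\eps}(t)$ is the joint density of the particles $X_{\alpha,i}(t)$ with $i\le k_\alpha$.
\end{definition}

Carrillo, Guo and Holzinger \cite{CGH} proved that these marginals converge in $L^1$ with exponent $\min\{\ell,\frac12-\ell(s+2)-\varrho\}$, for arbitrarily small $\varrho>0$. They require $\ell<1/(2s+4)$. In the Coulomb case $s=d-2$ they also require $\ell$ to lie below a constant that depends on $T$ and on the solution. We find the best exponent for every $\ell>0$. Put
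\begin{equation}\label{zeta}
\zeta_0=\frac{d-2}{s}-1,\qquad
\zeta=\begin{cases}\min\{2\ell,\,1\}&\text{if }\ell\le1/s,\\ \min\{2\ell,\,1,\,\zeta_0\}&\text{if }\ell>1/s.\end{cases}
\end{equation}
In the second range we use the detailed balance condition
\begin{equation}\label{DB}
\pi_\alpha a_{\alpha\beta}=\pi_\beta a_{\beta\alpha}\quad\text{for all }\alpha,\beta\text{ and some }\pi_1,\dots,\pi_n>0 .
\end{equation}
It holds for one species, for symmetric matrices with entries of any sign, and for two species with $a_{12}a_{21}>0$.

\begin{theorem}\label{main}
Assume (H1)--(H7) and let $T>0$.
\begin{itemize}
\item[(i)] Let $\bar f$ be a weak solution of \eqref{pde} with $\bar f_\alpha\in L^\infty(0,T;L^1\cap L^\infty)$. If $\ell>1/s$, assume \eqref{DB}. For every $\mathbf k$ and $\varrho>0$ there is $C$, independent of $N$, such that
\[
\sup_{t\in[0,T]}\Big\|f^{(\mathbf k)}_{N,\eps}-\prod_{\alpha=1}^n\bar f_\alpha^{\otimes k_\alpha}\Big\|_{L^1}\le CN^{-\zeta+\varrho}.
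\]
One can take $\varrho=0$ if $\ell<1/s$. The same is true for $\ell=1/s$ if $s<d-2$ or $d=3$.
\item[(ii)] The exponent $\zeta$ is optimal for all $d,s,\ell$. Let $n=1$, let $\bar f^0$ have compact support, and let $a_{11}<0$ be small enough in absolute value. Then $\bar f$ exists on $[0,T]$, and for every $\varrho>0$ and all large $N$,
\[
\sup_{t\in[0,T]}\|f^{(2)}_{N,\eps}-\bar f^{\otimes2}\|_{L^1}\ge N^{-\zeta-\varrho}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[i)] For Coulomb interactions in $\R^3$ the error is $O(1/N)$ whenever $\frac12\le\ell\le1$. In this case the exponents of \cite{CGH}, including the improvement for smoother data given there, are below $1/6$. We also do not need the uniform bound on the mollified PDE that is assumed in \cite{CGH}.
\item[ii)] The three terms in \eqref{zeta} are the bias of the mollifier, the size of the pair correlation, and the fraction of particles captured by a partner. Capture occurs at distance $N^{-1/s}$, where one pair potential is as strong as the noise.
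\item[iii)] If $s<d-2$, then $\zeta$ stays bounded below as $\ell\to\infty$. If $s=d-2$ and $\ell>1/s$, then $\zeta=0$: part (i) is empty, and part (ii) excludes every algebraic rate.
\item[iv)] We do not know whether \eqref{DB} can be removed for $\ell>1/s$. It is used only to prevent a bound cluster from propelling itself.
\end{itemize}
\end{remark}

The proof works with the correlation errors of Paul, Pulvirenti and Simonella \cite{PPS}, which are called linear correlations in \cite{DJ}. The idea of sharpening a rough bound through the hierarchy appears in \cite{BDM,DJ}, and our orthogonality argument is akin to that of \cite{BDJ}. We obtain the rough bound from a stopping time, as in \cite{CHJ,CGH}, and from Girsanov transforms that act on a few particles, as in \cite{JTT,T}. The encounter rate $Nr^{d-2}$ at distance $r$ is Smoluchowski's, see \cite{HR}.

Other quantitative results for singular kernels in the moderate regime are in \cite{ORT,CHH,CHJ,HJMRZ}, and uniform-in-time rates for $L^k$ kernels with $k>d$ are in \cite{CRT}. Without mollification, the sharp rate $1/N$ for marginals was obtained in \cite{L} for regular kernels and in \cite{W} for classes of $W^{-1,\infty}$ kernels. It was obtained in \cite{DJ} for short times and $L^2$ kernels with one-sided bounds. These classes do not contain attractive Riesz forces. The modulated energy methods of \cite{RS,BJW} treat repulsive Riesz and attractive logarithmic potentials. Nguyen and Serfaty \cite{NS} treat attractive forces without noise, from well-prepared configurations. They prove convergence below the Coulomb singularity, and they exhibit collisions in finite time at the Coulomb singularity.

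Section \ref{strategy} reduces Theorem \ref{main}(i) to two propositions. Section \ref{prob} proves an estimate in probability, and Section \ref{hier} solves the hierarchy. Sections \ref{crit} and \ref{below} treat $\ell=1/s$ and $\ell>1/s$. Section \ref{secpde} estimates the PDE error, and Section \ref{opt} proves Theorem \ref{main}(ii). Three lemmas are proved in the appendix.

\section{Strategy of the proofs}\label{strategy}
From now on a single label $i$ runs over all $nN$ particles, and $\sigma_i$, $a_{ij}$ and so on refer to the species of the labels. Let $K^0=-\nabla V$ and $K^\eps=-\nabla V^\eps$. Fix a radial $\psi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. We use three choices of a scale $r$ and a kernel $K$:
\begin{itemize}
\item[(A)] $\ell<1/s$, \ $r=\eps$, \ $K=K^\eps$;
\item[(B)] $\ell=1/s$, \ $r=\eps$, \ $K=K^\eps$;
\item[(C)] $\ell\ge1/s$, \ $r=N^{\delta-1/s}$ with $\delta>0$ small, \ $K=(1-\psi(\cdot/r))K^\eps$.
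\end{itemize}
In each case $K$ is smooth and odd, and
\[
|K|\le C\kappa,\qquad \kappa(x):=(|x|+r)^{-s-1},\qquad|\nabla K(x)|\le C(|x|+r)^{-s-2}.
\]
The coupling strength $\eta:=1/(Nr^s)$ equals $1$ in case (B). It is a negative power of $N$ in cases (A) and (C). The intermediate PDE system is
\begin{equation}\label{g}
\partial_tg_\alpha=\sigma_\alpha\Delta g_\alpha-\div(g_\alpha b_\alpha),\qquad b_\alpha=\sum_\beta a_{\alpha\beta}K*g_\beta,\qquad g_\alpha(0)=\bar f_\alpha^0 .
\end{equation}
It has a unique global solution, because $K$ is smooth and bounded.

\begin{proposition}[Mean-field estimate]\label{MF}
Under the assumptions of Theorem \ref{main}(i), for every $\varrho>0$,
\[
\sup_{t\le T}\Big\|f^{(\mathbf k)}_{N,\eps}-\prod_\alpha g_\alpha^{\otimes k_\alpha}\Big\|_{L^1}\le
\begin{cases}CN^{-1}(1+\eps^{d-2s-\varrho})&\text{in cases (A) and (B)},\\ CN^{C\delta}(N^{-1}+N^{-\zeta_0})&\text{in case (C), if $\ell>1/s$ and $s<d-2$.}\end{cases}
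\]
\end{proposition}

Here and below, the constant in an exponent $C\delta$ depends only on $d$ and $s$.

\begin{proposition}[PDE error estimate]\label{PDEerr}
For large $N$ and $0<t\le T$,
\[
\|g-\bar f\|_{L^1\cap L^\infty}\le Cr,\qquad\|\nabla g\|_{L^1}\le Ct^{-1/2},\qquad\|g-\bar f\|_{L^1}\le C\max_{\alpha,\beta}|a_{\alpha\beta}|\,\big(\eps^2+\|K-K^\eps\|_{L^1}\big).
\]
\end{proposition}

These propositions imply Theorem \ref{main}(i). In cases (A) and (B) we have $N^{-1}\eps^{d-2s-\varrho}=\eta\eps^{d-s-\varrho}\le\eps^{2-\varrho}$. For small $\varrho$ this term is at most $\eps^2+N^{-1}$, unless $\ell=1/s$ and $s=d-2\ge2$. In case (C) we have $\|K-K^\eps\|_{L^1}\le Cr^{d-s-1}\le N^{-\zeta_0-1/s+C\delta}$.

We prove Proposition \ref{MF} through auxiliary systems
\begin{equation}\label{Y}
\d Y_i=\Big(\frac1N\sum_ja_{ij}K(Y_i-Y_j)+v_i\Big)\d t+\sqrt{2\sigma_i}\,\d W_i,\qquad Y_i(0)=Z_i,
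\end{equation}
where the $W_i$ are independent Brownian motions and the $v_i$ are progressively measurable. We call $Y$ \emph{admissible} if $(Y_i,v_i)_i$ is exchangeable within each species and, almost surely, $|v_i|\le N^C$ and $\int_0^T|v_i|^2\le N^{-c}$ for some $c,C>0$. In cases (A) and (B), $X$ itself is admissible with $v=0$. In case (C) we will construct an admissible $Y$ close to $X$.

Throughout, $N$ is large. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$, uniformly in times and labels. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $\xi\prec\Theta$ if $\xi\le N^{c}\Theta$ w.o.p.\ for every $c>0$. We use four standard facts.

\begin{itemize}
\item[(F1)] Let $P_t$ be the heat kernel of $\Delta_\sigma=\sum\sigma_i\Delta_i$ in a fixed number of particle variables. Let $G_t$ be the heat kernel with diffusivity $2\max\sigma_\alpha$ in every variable. Both act by convolution, and $P_t+(\sqrt t+|x|)|\nabla P_t|\le CG_t$. If an It\^o process with this noise has drift bounded by $M$, then iteration of Duhamel's formula shows that its laws satisfy $f(t)\le Ce^{CM^2(t-u)}G_{t-u}f(u)$.
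\item[(F2)] If a drift has squared $L^2$ norm in time at most $\sqrt{\log N}$, then the Girsanov density $w$ that removes it satisfies $|\log w|\le(\log N)^{4/5}$ w.o.p., under both measures. So the two measures agree within a factor $N^{o(1)}$ off a negligible event. If the bound on the drift only holds w.o.p., we first stop the drift.
\item[(F3)] Let $\xi_a\ge0$. Suppose that $\sum_{a_1,\dots,a_l\text{ distinct}}\E\prod_q\xi_{a_q}^{m_q}\le N^{o(1)}\Theta^{m_1+\dots+m_l}$ for all fixed $l$ and $m_q\geq1$. Then $\sum_a\xi_a\prec\Theta$, by Markov's inequality for high moments.
\item[(F4)] If an inequality holds w.o.p.\ at each fixed time, then by Fubini's theorem the set of times at which it fails has measure $\prec N^{-A}$ for every $A$. For polynomially bounded quantities it can therefore be integrated in time.
\end{itemize}

\section{Proof of an estimate in probability}\label{prob}
We first show that the force on every particle is close to the mean field in $L^2(0,T)$.

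\begin{proposition}\label{apriori}
Let $Y$ be admissible, in case (A) or (C). There are $\gamma\in(0,1)$ and processes $(\hat Y_i,u_i)$, exchangeable within species, such that $\hat Y=Y$ on $[0,T]$ w.o.p.\ and
\begin{equation}\label{hatY}
\d\hat Y_i=(b_i(t,\hat Y_i)+u_i)\,\d t+\sqrt{2\sigma_i}\,\d W_i,\qquad\hat Y_i(0)=Z_i,\qquad\int_0^T|u_i|^2\le CN^{-\gamma}\ \text{ a.s.}
\end{equation}
Let $\widetilde\E$ refer to independent solutions of \eqref{hatY} with $u_i=0$, which have densities $g_i$. Then:
\begin{itemize}
\item[(a)] There is an event $\Omega_0$, holding w.o.p., such that $\E[\1_{\Omega_0}\Phi(Y_S)]\le e^{|S|}\widetilde\E\,\Phi$ for every set $S$ of labels and every path functional $\Phi\ge0$.
\item[(b)] If $0\le\omega\le\kappa$ and $\|\omega\|_{L^1+L^\infty}\le CN^{-c_0}$ with $c_0>0$, then
\[
\int_0^T\Big(\frac1N\sum_{j\ne i}\omega(Y_i-Y_j)\Big)^2\d t\prec N^{-c_0}+\eta.
\]
\item[(c)] Let $\rho_0=N^{-1/(4d+4)}$. For each $t$, w.o.p.\ $\sup_x\frac1N\sum_j(|x-Y_j(t)|+\rho_0)^{-s-1}\le C$.
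\end{itemize}
\end{proposition}

\begin{proof}
Put $\mathsf a(t)=N^{-\gamma}e^{Lt}$, with $\gamma$ and $L$ to be chosen. Let $u_i$ be the drift of $Y_i$ minus $b_i(t,Y_i)$, set to zero after the first time $\tau$ at which $\max_i\int_0^t|u_i|^2=\mathsf a(t)$. Define $\hat Y$ by \eqref{hatY}, so that $\hat Y=Y$ up to time $\tau$. We prove (a)--(c) for $\hat Y$, and then show that $\tau>T$ w.o.p.

{\bf Step 1.- Change of measure.} Let $M_i=\int u_i\cdot\d W_i/\sqrt{2\sigma_i}$ and $w_i=\exp(-M_i-\frac12\langle M_i\rangle)$. Under $\prod_{i\in S}w_i(T)\,\P$, the $\hat Y_i$ with $i\in S$ are independent solutions with $u_i=0$. The event $\Omega_0=\{\sup_{i,t}|\log w_i|\le1\}$ holds w.o.p. This gives (a).

{\bf Step 2.- Short range.} With $k_j=\omega(\hat Y_i-\hat Y_j)/N$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big(\sum_jk_j\Big)^2\le\Big(\sum_jk_j\wedge1\Big)\sum_j(k_j+k_j^2).
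\end{equation}
Under $\widetilde\E$ and given path $i$, the $k_j\wedge1$ are independent and all their moments are at most $C/N$. By (a) and (F3), the first factor is $\prec1$ at each time.

Let $\phi=\omega/N+\omega^2/N^2$. We have $\kappa^2\le r^{-s}(|x|+r)^{-s-2}$ and $\kappa/N\le\eta(|x|+r)^{-1}$. Hence
\begin{equation}\label{phi}
N\|\phi\|_{L^1+L^\infty}\le C(N^{-c_0}+\eta\log N),\qquad\int_0^T\|G_t\phi\|_{L^\infty}\d t\le C\eta\log N .
\end{equation}
Let $\beta$ be a Markov process with transition densities at most $CG_t$, and let $y$ be a fixed path. Ordering the times, as in Khasminskii's lemma, gives
\begin{equation}\label{Khas}
\E\Big(\int_0^T\phi(\beta_t-y_t)\,\d t\Big)^m\le m!\,(C\eta\log N)^{m-1}\,\E\int_0^T\phi(\beta_t-y_t)\,\d t .
\end{equation}
By (F1) this applies to path $j$ given path $i$. So (a) and (F3) yield $\sum_{j\ne i}\int_0^T\phi(\hat Y_i-\hat Y_j)\prec N^{-c_0}+\eta$. Together with \eqref{CS} and (F4), this proves (b).

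{\bf Step 3.- Long range.} Let $m_j$ be martingales driven by $W_j$, with independent initial values, where $j$ runs over one species $\alpha$. For $q\geq2$, the Burkholder and Marcinkiewicz--Zygmund inequalities give
\begin{equation}\label{BDG}
\E\Big|\frac1N\sum_j(m_j(t)-\E m_j)\Big|^q\le C_qN^{-q/2-1}\sum_j\E|m_j(t)|^q .
\end{equation}
Fix $t$, $x$ and a smooth bounded $\varphi$. Let $\Psi$ solve the backward equation with drift $b_\alpha$ and final value $\varphi(x-\cdot)$ at time $t$. Then $m_j=w_j\Psi(\cdot,\hat Y_j)$ is such a martingale, with mean $\varphi*g_\alpha(t,x)$. Integrate \eqref{BDG} in $x$, do the same for $\nabla\varphi$, and use Sobolev's embedding. For $q>d$ we get
\begin{equation}\label{LLN}
\Big\|\sup_x\Big|\frac1N\sum_jw_j\varphi(x-\hat Y_j)-\varphi*g_\alpha(x)\Big|\Big\|_{L^q(\P)}\le C_qN^{-1/2}\|\varphi\|_{W^{1,q}} .
\end{equation}
Let $q_*=2d/(2d-1)$, so that $(s+1)q_*<d$. We apply \eqref{LLN} to
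\[
K^{\rm far}=(1-\psi(\cdot/\rho_0))K\qquad\text{and}\qquad\varphi_0=(|x|^2+\rho_0^2)^{-(s+1)q_*/2}.
\]
Their $W^{1,q}$ norms are at most $C\rho_0^{-d-1}=CN^{1/4}$, so the errors are at most $N^{-1/8}$ w.o.p. Since $\varphi_0*g_\alpha\le C$, we obtain $\sup_x\frac1N\sum_j\varphi_0(x-\hat Y_j)\le C$ w.o.p. This implies (c).

Next apply \eqref{BDG} to the exponential martingales of $\pm M_j/\sqrt{\mathsf a(t)}$ on $[0,t]$. It gives $\frac1N\sum_j\cosh(M_j(t)/\sqrt{\mathsf a(t)})\le C$ w.o.p., and hence $\frac1N\sum_j|w_j(t)-1|^{2d}\le C\mathsf a(t)^d$. By H\"older's inequality with exponents $2d$ and $q_*$, w.o.p.
\begin{equation}\label{far}
\sup_x\Big|\frac1N\sum_jK^{\rm far}(x-\hat Y_j(t))-K^{\rm far}*g_\alpha(t,x)\Big|\le N^{-1/8}+C\sqrt{\mathsf a(t)},
\end{equation}
where $C$ does not depend on $\gamma$ or $L$.

{\bf Step 4.- The stopping time.} We have $|K-K^{\rm far}|\le C\omega$ with $\omega=\kappa\1_{B_{\rho_0}}$ and $\|\omega\|_{L^1}\le C\rho_0$. By (b), \eqref{far}, (F4) and the bound on $v_i$, w.o.p.
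\[
\max_i\int_0^{\tau\wedge T}|u_i|^2\le N^{-c_1}+C_1\int_0^{\tau\wedge T}\mathsf a\le N^{-c_1}+\frac{C_1}L\,\mathsf a(\tau\wedge T),
\]
where $c_1$ and $C_1$ do not depend on $\gamma$ or $L$. Take $L=2C_1$ and $\gamma<c_1\wedge1$. The right side is then less than $\mathsf a(\tau\wedge T)$, which forces $\tau>T$.
\end{proof}

\section{Distance between auxiliary systems and intermediate PDEs}\label{hier}
In this section, either $Y$ is admissible in case (A) or (C), or $Y=X$ in case (B). For a set $S$ of labels, let $f_S(t)$ be the density of $Y_S(t)$ and let $g_S=\prod_{i\in S}g_i(x_i)$. With $\Xi_i=\delta_{Y_i}-g_i$, the correlation errors are
\begin{equation}\label{ES}
E_S=\E\bigotimes_{i\in S}\Xi_i=\sum_{A\subset S}(-1)^{|S\setminus A|}f_A\,g_{S\setminus A},\qquad\text{so that}\qquad f_S=\sum_{A\subset S}E_A\,g_{S\setminus A}.
\end{equation}
We write $S+j$ and $S-j$ for adding and removing a label. Constants may depend on $|S|$.

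\subsection{Norms and three lemmas}
Fix $\varrho\in(0,1)$ and choose $\nu\in(d-s-1-\varrho/2,\,d-s-1)$ different from $s-1$, $s$ and $s+1$. Put $p=d/\nu$. Then $(s+1)p'<d$, so $\kappa\1_{B_1}$ is bounded in $L^{p'}$. For a function of $x_S$ define
\[
\|F\|_{*,q}=\max_{A\subset S}\int\|F\|_{L^q(\d x_A)}\,\d x_{S\setminus A},\qquad\|F\|_*=\|F\|_{*,p}.
\]
These norms dominate the $L^1$ norm and are multiplicative on tensor products. They are translation invariant, so $G_t$ is a contraction. H\"older's inequality gives
\begin{equation}\label{interp}
\|F\|_*\le\|F\|_{L^1}^{\frac1{2p-1}}\|F\|_{*,2p}^{\frac{2p-2}{2p-1}},\qquad
\|F\|_{*,q}\le\|F\|_{L^1}^{1/q}\|F\|_{*,\infty}^{1/q'},\qquad
\|F\varphi_S\|_*\le C\|F\|_{L^p(\varphi_S)},
\end{equation}
where $\varphi_S$ is any product of bounded probability densities. The drift of $Y$ is at most $N^C$. So (F1), used over a time $t\wedge N^{-2C}$, shows that $\|f_S\|_{*,\infty}$ is polynomially bounded. By \eqref{interp}, negligible events therefore contribute negligibly to $\|f_S\|_{*,q}$ for $q<\infty$.

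Let $\kappa_{ij}=\kappa(x_i-x_j)$, $R_u=\sqrt u+r$ and $\Lambda_a(u)=R_u^{-(a-\nu)_+}$. The first lemma is proved in the appendix.

\begin{lemma}\label{kernel}
Let $i\ne j$ belong to $S$, let $F$ be a function of $x_S$, and let $F'$ be a function of $x_{S-j}$. Uniformly in $r\le1$ and $u\le 2T$,
\begin{gather}
\Big\|\int\kappa_{ij}|F|\,\d x_j\Big\|_*\le C\|F\|_*,\label{k1}\\
\|G_u(\kappa_{ij}|F|)\|_*\le CR_u^{-s-1}\|F\|_*,\qquad\|G_u(\kappa_{ij}g_j|F'|)\|_*\le C\Lambda_{s+1}(u)\|F'\|_* .\label{k2}
\end{gather}
On $\R^d$, for $a\in\{s,s+1\}$ and $\kappa_a=(|z|+r)^{-a}$,
\begin{equation}\label{k3}
\|G_u(\kappa_a\phi)\|_{L^p}\le CR_u^{-a}\|\phi\|_{L^p},\qquad\|G_u(\kappa_a\1_{B_1})\|_{L^p}\le C\Lambda_a(u).
\end{equation}
\end{lemma}

Set $\lambda=N^{-1}+\eta r^\nu$ and $\mu=N^{-1}+\eta r^{d-s-\varrho}$. Since $d-s\ge2$, we have $\lambda^2\le C\mu$. Direct integration gives
\begin{equation}\label{ints}
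\begin{gathered}
\frac1N\int_0^T\frac{R_u^{-s-1}}{\sqrt u}\,\d u\le C\eta,\qquad\frac1N\int_0^T\frac{\Lambda_{s+1}(u)}{\sqrt u}\,\d u\le C\lambda,\\
\frac1N\int_0^T\Big(\Lambda_{s+1}+\lambda R_u^{-s-1}+\frac{\Lambda_s+\lambda R_u^{-s}}{\sqrt u}\Big)\d u\le C\mu .
\end{gathered}
\end{equation}
We also use Chebyshev's integral inequality: $\int_0^t\phi(t-u)u^{-1/2}\d u\le2t^{-1/2}\int_0^t\phi$ for nonincreasing $\phi\geq0$.

For $S=\{i,j\}$ we introduce the coordinates and the norm
\[
z=x_i-x_j,\qquad y=x_i-\frac{\sigma_i}{\sigma_i+\sigma_j}\,z,\qquad\|F\|_\circ=\big\|\,\|F\|_{L^1(\d y)}\big\|_{L^p(\d z)}.
\]
In these coordinates $\Delta_\sigma$ is a combination of $\Delta_y$ and $\Delta_z$, with no mixed term.

\begin{lemma}[Absorption]\label{absorb}
Let $\B$ be a vector field on $\R^{d|S|}$ with $|\B|\le\frac CN\sum_{i\ne j\in S}\kappa_{ij}$. Let $[F]$ denote either $\sup_te^{-Lt}\|F(t)\|_*$ with $L\geq0$, or $\sup_tt^{1/2}\|F(t)\|_\circ$. If
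\[
E(t)=E^0(t)-\int_0^tP_{t-u}\,\div(\B E(u))\,\d u,
\]
then $[E]\le C[E^0]$, with $C$ independent of $L$.
\end{lemma}

\begin{lemma}[Truncation]\label{trunc}
If $|S|$ is a sufficiently large constant, then $\sup_t\|E_S\|_*\le CN^{-2}$.
\end{lemma}

We prove these two lemmas here in cases (A) and (C). Case (B) is the subject of Section \ref{crit}.

\begin{proof}[Proof in cases (A) and (C)]
For fixed $N$ the field $\B$ is bounded, so $[E]<\infty$ when $[E^0]<\infty$. By \eqref{k2}--\eqref{ints}, $[E-E^0]\le C\eta[E]$. As $\eta\to0$, this proves Lemma \ref{absorb}.

By \eqref{interp}, Lemma \ref{trunc} follows from
\begin{equation}\label{criterion}
\|E_S\|_{L^1}\le CN^{-6p},\qquad\|f_A\|_{*,2p}\le CN\quad\text{for }A\subset S.
\end{equation}
The second bound is a consequence of Proposition \ref{apriori}(a). For the first, let $\L$ contain $\lfloor N^\gamma\rfloor$ labels of each species, and define $\hat f$ and $\hat E$ from $\hat Y$. The function $\hat E_S/g_S$ has mean zero in each variable. So the expansion $\hat f_\L/g_\L=\sum_{S\subset\L}\hat E_S/g_S$ is orthogonal in $L^2(g_\L)$. At least $cN^{\gamma|S|}$ subsets of $\L$ have the same composition as $S$. Exchangeability and Girsanov's theorem give
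\begin{equation}\label{Hoeff}
cN^{\gamma|S|}\|\hat E_S\|_{L^1}^2\le\|\hat f_\L/g_\L\|^2_{L^2(g_\L)}\le\exp\Big(C\Big\|\sum_{i\in\L}\int_0^t|u_i|^2\Big\|_{L^\infty(\P)}\Big).
\end{equation}
The right side is bounded and $\|E_S-\hat E_S\|_{L^1}$ is negligible. So \eqref{criterion} holds once $\gamma|S|\ge12p$.
\end{proof}

\subsection{The hierarchy}
Let $J_{S,i}(t)$ be the density of the measure $\E[\,|v_i(t)|\,;\,Y_S(t)\in\d x]$.

\begin{proposition}\label{corr}
Suppose that $\|J_{S,i}(t)\|_*\le C_{|S|}\,\vartheta\,\1_{t\le t_*}$ for all $S$ and $i\in S$. Then
\[
\sup_t\|f_S-g_S\|_*\le C(\lambda+\sqrt{t_*}\,\vartheta).
\]
If $v=0$, then also $\sup_t\|f_S-g_S\|_{L^1}\le C\mu$.
\end{proposition}

The last assertion is Proposition \ref{MF} in cases (A) and (B).

\begin{proof}
{\bf Step 1.- Equations.} Write $K_{ij}=a_{ij}K(x_i-x_j)$ and $\bar K_{ij}=a_{ij}K*g_j(x_i)$. The flux of $\Xi_i$ is
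\[
b_i\Xi_i+(\Xi_i+g_i)\Big(\frac1N\sum_{j\ne i}a_{ij}K*\Xi_j-\frac1N\bar K_{ii}+v_i\Big).
\]
For $j\in S-i$ we use the identity
\[
a_{ij}(K*\Xi_j)(x_i)\,\Xi_j(x_j)=(K_{ij}-\bar K_{ij})(\Xi_j+g_j)-g_j\int K_{ij}\,\Xi_j(\d x_j).
\]
The noises are independent, so It\^o's formula gives $\partial_tE_S=\Delta_\sigma E_S-\sum_{i\in S}\div_iF_{S,i}$. Here $E_S(0)=0$ for $S\neq\emptyset$, and
\begin{equation}\label{flux}
\begin{aligned}
F_{S,i}={}&b_iE_S+\frac1N\sum_{j\notin S}\int K_{ij}(E_{S+j}+g_iE_{S-i+j})\,\d x_j+\frac1N\sum_{j\in S-i}K_{ij}E_S^{ij}\\
&-\frac1N\mathcal R_{S,i}+\E\Big[v_i\delta_{Y_i}\otimes\bigotimes_{j\in S-i}\Xi_j\Big],\\
E_S^{ij}={}&E_S+g_iE_{S-i}+g_jE_{S-j}+g_ig_jE_{S-i-j},\\
\mathcal R_{S,i}={}&\bar K_{ii}(E_S+g_iE_{S-i})+\sum_{j\in S-i}\Big(\bar K_{ij}E_S^{ij}+g_j\int K_{ij}(E_S+g_iE_{S-i})\,\d x_j\Big).
\end{aligned}
\end{equation}

{\bf Step 2.- First bounds.} Let $e_k=\max_{|S|=k}\sup_te^{-Lt}\|E_S(t)\|_*$, with $e_0=1$ and $e_{-1}=0$. By Lemma \ref{trunc}, we can fix an arbitrarily large $m\geq3$ with $e_{m+1}\le CN^{-2}$. In Duhamel's formula, we treat the terms $N^{-1}K_{ij}E_S$ by Lemma \ref{absorb}, and all other terms by \eqref{k1}, \eqref{k2} and \eqref{ints}. For $1\le k\le m$ this gives
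\[
e_k\le C_m\big(L^{-1/2}(e_k+e_{k+1})+\lambda(e_{k-1}+e_{k-2})+\sqrt{t_*}\,\vartheta\big).
\]
Fix $L$ large and take the maximum over $1\le k\le m$. We get $e_k\le C(\lambda+\sqrt{t_*}\vartheta)$, and \eqref{ES} yields the first assertion.

From now on $v=0$. Taking the maximum over $3\le k\le m$ instead gives
\begin{equation}\label{e3}
e_1,e_2\le C\lambda,\qquad e_k\le C\lambda^2\le C\mu\quad\text{for }3\le k\le m.
\end{equation}
It remains to bound $E_i$ and $E_{ij}$ by $C\mu$ in $L^1$.

{\bf Step 3.- The singular part of the pair correlation.} Let $\Gamma=g_ig_j$ and $K^\flat=K\1_{B_1}$. Define $H=H_{ij}$ by $H(0)=0$ and
\begin{equation}\label{H}
\partial_tH=\Delta_\sigma H-\frac1N(a_{ij}\div_i-a_{ji}\div_j)\big(K^\flat(z)(H+\Gamma)\big).
\end{equation}
As in Step 2, $\|H\|_*\le C\lambda$. Duhamel's formula and \eqref{k1} then give $\|H\|_{L^1}\le C/N$. Duhamel's formula and \eqref{k2} also give
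\[
\|G_{u'}|H(t)|\|_*\le\frac CN\int_0^t u^{-1/2}\big(\Lambda_{s+1}(u+u')+\lambda R_{u+u'}^{-s-1}\big)\d u .
\]
Since $\int_0^w(u(w-u))^{-1/2}\d u=\pi$, it follows from \eqref{ints} that
\begin{equation}\label{smoothH}
\int_0^t(t-u)^{-1/2}\|G_{t-u}|H(u)|\|_*\,\d u\le C\mu .
\end{equation}

Put $D_{ij}=E_{ij}-H_{ij}$. By \eqref{flux} and \eqref{e3}, its flux in the variable $x_i$ is
\[
b_i(H_{ij}+D_{ij})+\frac1N\sum_{k\ne i,j}g_i\int K_{ik}(H_{jk}+D_{jk})\,\d x_k+\frac1NK_{ij}(D_{ij}+g_iE_j+g_jE_i),
\]
up to a term of norm $\|\cdot\|_*\le C\mu$. Split $\kappa$ at radius $1$, and use $g_i\le C$ on the inner part. This gives
\[
\Big\|G_u\Big(g_i\int\kappa_{ik}|H_{jk}|\,\d x_k\Big)\Big\|_*\le C\|G_u|H_{jk}|\|_* .
\]
So by \eqref{smoothH}, the terms with $H$ contribute at most $C\mu$ to Duhamel's formula. The terms with $E_i$ and $E_j$ contribute at most $C\lambda^2$. The terms with $D$ are absorbed as in Step 2. Hence
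\begin{equation}\label{D}
\|D_{ij}\|_*\le C\mu,\qquad\|E_{ij}\|_{L^1}\le C\mu .
\end{equation}

{\bf Step 4.- Parity.} We claim that
\begin{equation}\label{parity}
\Big\|\int K_{ij}H_{ij}(t)\,\d x_j\Big\|_{L^1}\le C\mu\,t^{-1/2}.
\end{equation}
In the coordinates $(y,z)$, the first-order operator in \eqref{H} is $c_1\div_z+c_2\div_y$ for constants $c_1,c_2$. Write $F^\pm(y,z)=F(y,z)\pm F(y,-z)$ and $[F]=\sup_tt^{1/2}\|F\|_\circ$. By Proposition \ref{PDEerr},
\[
\|\nabla_y\Gamma(\cdot,z)\|_{L^1}\le Ct^{-1/2},\qquad\|\Gamma^-(\cdot,z)\|_{L^1}\le C|z|\,t^{-1/2}.
\]
The coefficients of \eqref{H} do not depend on $y$. So $\nabla_yH$ solves \eqref{H} with $\nabla_y\Gamma$ in place of $\Gamma$. Lemma \ref{absorb} and \eqref{k3} give $[\nabla_yH]\le C\lambda$.

Multiply Duhamel's formula for $\nabla_yH$ by $|z|$. By (F1), $|z||\nabla P_u|\le C(1+|z'|u^{-1/2})G_u$, where $z'$ is the integration variable. Since $|z'|\kappa\le\kappa_s$, the bounds \eqref{k3} and \eqref{ints} give $[\,|z|\nabla_yH]\le C\mu$.

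Because $K^\flat$ is odd,
\[
\partial_tH^-=\Delta_\sigma H^--\frac{c_1}N\div_z\big(K^\flat(H^-+\Gamma^-)\big)-\frac{c_2}NK^\flat\cdot\nabla_y(H+\Gamma)^+ .
\]
Lemma \ref{absorb}, \eqref{k3} and the last integral in \eqref{ints} give $[H^-]\le C\mu$.

In \eqref{parity}, the region $|z|>1$ contributes at most $C\|H\|_{L^1}\le C/N$. In the region $|z|\le1$ we replace $y$ by $x_i$, which is a shift of length at most $|z|$, and then use that $K^\flat$ is odd. This region thus contributes at most
\[
C\|\kappa\1_{B_1}\|_{L^{p'}}\big(\|\,|z|\nabla_yH\|_\circ+\|H^-\|_\circ\big)\le C\mu\,t^{-1/2},
\]
which proves \eqref{parity}.

Finally, \eqref{flux} for $S=\{i\}$, \eqref{D} and \eqref{parity} give
\[
\|E_i(t)\|_{L^1}\le C\int_0^t(t-u)^{-1/2}\big(\max_j\|E_j(u)\|_{L^1}+\mu u^{-1/2}\big)\d u .
\]
By Gronwall's inequality, $\|E_i\|_{L^1}\le C\mu$.
\end{proof}

\section{The critical scale}\label{crit}
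We now prove Lemmas \ref{absorb} and \ref{trunc} in case (B), where $N\eps^s=1$. Close encounters are no longer a small perturbation. The next lemma, proved in the appendix, shows that they are short. Let $s'=\frac12\min\{s,1\}$.

\begin{lemma}\label{escape}
Let $\xi=(\xi_1,\dots,\xi_k)$ be a diffusion with noise $\sqrt{2\sigma_j}\,\d W_j$ and drift bounded by $C\sum_{i\ne j}(1+|\xi_i-\xi_j|)^{-s-1}$. Then
\[
\mathcal A=\int_0^\infty\sum_{i\ne j}(1+|\xi_i-\xi_j|)^{-2-s'}\d t
\]
satisfies $\P(\mathcal A>x)\le C_ke^{-c_kx}$, uniformly in the starting point.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{absorb} in case (B)]
Let $E^1=E-E^0$ and $\mathcal N=\{\min_{i\ne j}|x_i-x_j|\le L_0\eps\}$. Use \eqref{k2} and \eqref{k3} with $r=\eps$ on $\mathcal N$, and with $r=L_0\eps$ on its complement. This gives
\[
[E^1]\le C[\1_{\mathcal N}E]+CL_0^{-s}[E].
\]
Fix $L_0$ so that $CL_0^{-s}\le1/4$. Let $\mathcal U_t$ be the Fokker--Planck semigroup with drift $\B$, and let $h=M\eps^2$ for a constant $M$. We have $|\B|\le C/\eps$. So Gronwall's inequality on intervals of length at most $2h$ gives
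\[
E^1(t)=\1_{t>2h}\,\mathcal U_hE^1(t-h)+E^2(t),\qquad[E^2]\le C_M[E^0].
\]
It therefore suffices to show that the operator norm of $\1_{\mathcal N}\mathcal U_h$ tends to $0$ as $N\to\infty$ and then $M\to\infty$.

Rescale space by $\eps$ and time by $\eps^2$. This gives a diffusion $\xi$ as in Lemma \ref{escape}. By (F1), its density at time $M$ is at most $C\,\E\,G_1(x-\xi(M-1))$. Split its drift according to whether $\min|\xi_i-\xi_j|$ exceeds $(\log M)^{2/(2s-s')}$. On $\{\mathcal A\le\log^2M\}$, the far part has bounded $L^2$ norm in time, and the near part has integral at most $D=(\log M)^C$.

We remove the far part by (F2), with $M$ in place of $N$. For the near part we use $G_1(x+e)\le CD^{d|S|}G_{D^2}(x)$ for $|e|\le D$. Off an event of probability $O(M^{-A})$ for every $A$, the contribution to the density is then at most $M^{o(1)}G_M(x-\xi(0))$. The drift is bounded, so by the Cauchy--Schwarz inequality the exceptional event contributes at most $C_AM^{-A}e^{-c|x-\xi(0)|^2/M^2}$. Undoing the scaling, we find
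\[
|\mathcal U_hF|\le M^{o(1)}G_h|F|+\Theta*|F|,\qquad\text{where }\|\Theta\|_{L^1}\to0\text{ as }M\to\infty,\text{ uniformly in }N.
\]
In either norm, $\1_{\{|x_i-x_j|\le L_0\eps\}}G_h$ has operator norm at most
\[
C|B_{L_0\eps}|^{1/p}\|G_h\|_{L^{p'}(\R^d)}+|B_{L_0\eps}|^{1/p'}\le CM^{-\nu/2}+o_N(1).
\]
The second term covers the case in which both $x_i$ and $x_j$ carry the $L^1$ norm. This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trunc} in case (B)]
We verify \eqref{criterion} for $X$. Within this proof, $r$ and $K$ are those of case (C). Put
\[
\nn_i=\frac1N\sum_ja_{ij}(K^\eps-K)(X_i-X_j),\qquad h=N^{(2s+2)\delta}r^2,\qquad\bar R=\sqrt h\log N .
\]
We take $\delta$ so small that $h\le\eps$ and $N\bar R^d\le\eps$. This is possible because $N\eps^d\le\eps^2$.

{\bf Step 1.- An auxiliary system.} We spread the short-range force over a time $h$, by setting
\begin{equation}\label{ghost}
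Y_i(t)=X_i(t)-\int_0^t\Big(1-\frac{t-u}h\Big)_+\nn_i(u)\,\d u .
\end{equation}
Then $Y$ solves \eqref{Y} with $v_i=v_i'+v_i''$, where
\[
v_i'=\frac1h\int_{(t-h)_+}^t\nn_i,\qquad v_i''=\frac1N\sum_ja_{ij}\big(K(X_i-X_j)-K(Y_i-Y_j)\big).
\]
Let $\tau$ be the first time at which, for some $i$, either $\int_{(t-h)_+}^t|\nn_i|=r$ or $\int_0^t|v_i|^2=N^{-c}$. After $\tau$ we continue $Y$ with $v=0$. This system is admissible, and $|X_i-Y_i|\le r$ before $\tau$.

Let $\omega=r(|x|+r)^{-s-2}$ and $\Pi_i=\frac1N\sum_{j\ne i}\omega(Y_i-Y_j)$. Then $\|\omega\|_{L^1+L^\infty}\le Cr\log N$, and Proposition \ref{apriori}(b) gives $\int_0^T\Pi_i^2\prec\sqrt r+N^{-s\delta}$. Before $\tau$ we have $|v''_i|\le C\Pi_i$.

The number of $j\ne i$ with $|Y_i-Y_j|\le3r$ is at most $CN^{s\delta}r\,\Pi_i$. Being an integer, it is also at most the square of this bound. Hence $|\nn_i|\le CN^{(2s+1)\delta}r\,\Pi_i^2$ before $\tau$, and w.o.p.
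\[
\int_0^{\tau\wedge T}|v_i'|^2\le\frac rh\int_0^{\tau\wedge T}|\nn_i|\le N^{-\delta}.
\]
So for small $c$, the second stopping condition is not met, w.o.p.

{\bf Step 2.- One time window.} Fix $t_0$, and join $j$ to $k$ if $|Y_j(t_0)-Y_k(t_0)|\le5\bar R$. Counting trees with Proposition \ref{apriori}(a), we see that the component of $i$ has more than $k_*$ elements with probability at most $C\eps^{k_*}$.

By \eqref{hatY}, w.o.p.\ each $Y_j$ moves by at most $\bar R$ during $[t_0,t_0+h]$. So before $\tau$ the short-range force acts only within components. The remaining drift of $X_j$ is the drift of $Y_j$ minus $v_j'$, which is bounded in $L^2(0,T)$ w.o.p.

Condition on the past at time $t_0$, and remove this remaining drift, suitably stopped, on the component of $i$. The Girsanov density has bounded moments. After rescaling, Lemma \ref{escape} applies to the component. By the Cauchy--Schwarz inequality, for every $A$ the following holds outside an event of probability $CN^{-A}$. All components have at most $C_A$ elements, and on $[t_0,(t_0+h)\wedge\tau]$, for all $i$,
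\begin{equation}\label{window}
\sup|\nn_i|\le\frac{C_A}\eps,\qquad\int|\nn_i|^2\le C_A\log N,\qquad\int|\nn_i|\le C_A\,\eps N^{\delta(1+s'-s)_+}\log N\le\frac r3 .
\end{equation}
A union bound over the multiples $t_0$ of $h$ shows that $\tau>T$ w.o.p.

{\bf Step 3.- The first bound in \eqref{criterion}.} Fix $t$, $t_0=(t-h)_+$ and $A=6p$. Decrease $\gamma$ so that $\gamma\le1/(2s)$, and take $\L$ as in \eqref{Hoeff}. The probability of finding $l$ disjoint edges that each meet $\L$ is at most $C(N^\gamma\eps)^l$. So, outside an event of probability $CN^{-A}$, only a bounded number of $i\in\L$ have $\nn_i\not\equiv0$ on $[t_0,t]$.

For $i\in\L$ and $u\in[t_0,t]$, let $\check v_i(u)=\nn_i(u)-h^{-1}\int_{t_0}^u\nn_i$. Switch these processes off when $\sum_{i\in\L}\int|\check v_i|^2$ reaches $C'\log N$. Put $\check Y_i=\hat Y_i+\int\check v_i$. For $C'$ large, \eqref{ghost} and \eqref{window} give $\check Y_\L(t)=X_\L(t)$ outside an event of probability $CN^{-A}$.

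By Proposition \ref{PDEerr}, the fields $b$ of cases (B) and (C) differ by $O(r)$. So the drift of $\check Y_i$ differs from the field of case (B), evaluated at $\check Y_i$, by $u_i+\check v_i+O(r+\1_{[t_0,t]})$. The squared $L^2$ norms of these differences sum over $\L$ to at most $C\log N$. Thus \eqref{Hoeff} holds for $\check Y$ and the solution $g$ of case (B), with right side $N^{C''}$, where $C''$ does not depend on $S$. For $|S|$ large this gives $\|E_S\|_{L^1}\le CN^{-6p}$.

{\bf Step 4.- The second bound in \eqref{criterion}.} Now $S$ is fixed. Since $X$ does not depend on $\delta$, we may repeat Steps 1 and 2 with a smaller $\delta$. Let $h'=\eps^2N^{-2\delta}$. By Step 2, the drift of $X_i$ is bounded in $L^2(t-h',t)$ w.o.p. Use (F2), the bound $|X_i-Y_i|\le r$, and Proposition \ref{apriori}(a). For $A\subset S$, the density of $X_A(t)$ is then at most
\[
N^{2d|S|\delta+o(1)}\,G_{r^2}\,g_A(t-h'),
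\]
up to a negligible part, with $g$ from case (C). If $t<h'$, it is at most $N^{o(1)}P_tg_A(0)$, up to a negligible part. Taking $\delta<1/(4d|S|)$ finishes the proof.
\end{proof}

\section{Below the critical scale}\label{below}
Let $\ell>1/s$ and assume \eqref{DB}. We work in case (C), and we take $\varrho=\delta$ in Section \ref{hier}. Fix a time $t_*\in[r^2,T]$, possibly depending on $N$, such that
\[
\theta:=t_*Nr^{d-2}=t_*N^{-\zeta_0+(d-2)\delta}\quad\text{is at most a negative power of }N .
\]
If $s<d-2$ and $\delta$ is small, we can take $t_*=T$. The next proposition then gives the remaining case of Proposition \ref{MF}. Smaller values of $t_*$ are used in Section \ref{opt}.

\begin{proposition}\label{cluster}
There is an admissible system $Y$ such that
\begin{gather*}
\P(X_i\not\equiv Y_i\text{ on }[0,t_*])\le N^{o(1)}\theta,\qquad\E|v_i(t)|\le N^{o(1)}\theta,\\
\|f_S-g_S\|_*\le C\lambda+C\sqrt{t_*}\,N^{C\delta}(N^{-1}+N^{-\zeta_0}).
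\end{gather*}
\end{proposition}

\subsection{Clusters and isolated systems}
Two particles become \emph{linked}, permanently, at the first time at which $|X_i-X_j|\le r$. The \emph{cluster} $\C_i(t)$ is the connected component of $i$ in the graph of links. We call $i$ \emph{single} while $\C_i(t)=\{i\}$. The force on $i$ from other clusters is
\[
\mathsf e_i=\frac1N\sum_{j\notin\C_i(t)}a_{ij}K(X_i-X_j).
\]

Take further independent Brownian motions $B_i'$. Let $(\d W_i,\d W_i')$ equal $(\d B_i,\d B_i')$ while $i$ is single, and $(\d B_i',\d B_i)$ afterwards. By L\'evy's theorem, these are again independent Brownian motions. Let $Y_i=X_i$ while $i$ is single, and let $Y_i$ follow \eqref{Y} with $v_i=0$ afterwards. Then \eqref{Y} holds with
\begin{equation}\label{v}
v_i=\1_{\{i\text{ single}\}}\,\frac1N\sum_{j\text{ not single}}a_{ij}\big(K(Y_i-X_j)-K(Y_i-Y_j)\big).
\end{equation}
Let $\tau$ be the first time at which, for some $i$,
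\begin{equation}\label{stop}
|\C_i|>k_*,\qquad\text{or}\quad\int_0^t|\mathsf e_i|^2=\sqrt{\log N},\qquad\text{or}\quad\int_0^t|v_i|^2=N^{-c}.
\end{equation}
After $\tau\wedge t_*$ we continue $Y$ with $v=0$, which makes it admissible. Put $Y_i'=\sqrt{2\sigma_i}W_i'+\int_0^{t\wedge\tau}\mathsf e_i$. Up to time $\tau\wedge t_*$,
\begin{equation}\label{iso}
\d X_i=\d Y_i\ \text{ while $i$ is single},\qquad\d X_i=\d Y_i'+\frac1N\sum_{j\in\C_i(t)}a_{ij}K^\eps(X_i-X_j)\,\d t\ \text{ afterwards}.
\end{equation}

For a set $S$ and continuous \emph{driving paths} $(Y_i,Y_i')_{i\in S}$, the \emph{isolated system} of $S$ is the solution of \eqref{iso} with $X_i(0)=Y_i(0)$ and with clusters computed within $S$. It is constructed from one link to the next. Adding a common path to all driving paths adds that path to all $X_i$. As long as $S$ has no link to its complement and $t\le\tau\wedge t_*$, the true particles $X_S$ coincide with this isolated system.

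Call a path \emph{regular} if it oscillates by at most $\bar r\log N$ on intervals of length $\bar r^2$, for both $\bar r=r$ and $\bar r=\sqrt{t_*}$. Let $\Q$ be the law under which all driving paths are independent Brownian motions with diffusivities $\sigma_i$, with $Y_i(0)\sim\bar f^0_i$ and $Y_i'(0)=0$. By Proposition \ref{apriori} and (F2), there is an event $\Omega_1$, holding w.o.p., on which all driving paths are regular, and such that
\begin{equation}\label{dom}
\E[\1_{\Omega_1}\Phi(Y_S,Y_S')]\le N^{o(1)}\E_\Q\Phi\qquad\text{for $\Phi\ge0$ and $|S|$ bounded.}
\end{equation}

For disjoint sets $S\ne\emptyset$ and $S'$, let $\mathcal J(S,S')$ be the event that, in the isolated system of $S\cup S'$, every element of $S'$ is connected to $S$ by time $t_*$. Let $\mathcal J(\C)$ be the event that the isolated system of $\C$ is connected by time $t_*$. The next lemma, proved in the appendix, is the only place where \eqref{DB} is used.

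\begin{lemma}\label{trees}
For sets of bounded size the following hold.
\begin{itemize}
\item[(i)] Let $\bar r\ge r$ and $M\ge1$. If the driving paths oscillate by at most $M\bar r$ on an interval of length at most $\bar r^2$, then the isolated system oscillates there by at most $CM\bar r$.
\item[(ii)] Conditionally on regular driving paths for $S$, the event $\mathcal J(S,S')$ has $\Q$-probability at most $N^{o(1)}(\theta/N)^{|S'|}$. Also $\Q(\mathcal J(\C))\le N^{o(1)}(\theta/N)^{|\C|-1}$.
\item[(iii)] For $j\in\C$ and a path functional $\Phi\ge0$,
\[
\E_\Q[\1_{\mathcal J(\C)}\Phi(X_j)]\le N^{o(1)}(\theta/N)^{|\C|-1}\sup_y\int_{\R^d}\E\,\Phi(x+\beta+y)\,\d x .
\]
Here $y$ ranges over continuous paths, and $\beta$ is a Brownian motion with a diffusivity in $[c,\max\sigma_\alpha]$. The same bound holds with $Y_j$ in place of $X_j$.
\end{itemize}
\end{lemma}

\subsection{Proof of Proposition \ref{cluster}}
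{\bf Step 1.- The stopping time.} We show that for every $A$, if $k_*$ is large and $c$ is small, then
\begin{equation}\label{tau}
\P(\tau\le t_*)\le N^{-A}.
\end{equation}
Add the links one at a time, in chronological order. If the first condition in \eqref{stop} occurs at $\tau\le t_*$, then $\mathcal J(\C)$ holds for some $\C$ with $k_*<|\C|\le2k_*$. By \eqref{dom} and Lemma \ref{trees}(ii), this has probability at most $N^{1+o(1)}\theta^{k_*}$.

For the other two conditions, fix $t\le t_*$. On $\{t<\tau\}$, the clusters at time $t$ are disjoint sets of size at most $k_*$. Each satisfies $\mathcal J(\C)$ and follows its isolated system on $[0,t]$. Disjoint isolated systems are independent under $\Q$. So by \eqref{dom} we can apply (F3) to sums over clusters. First, by Lemma \ref{trees}(ii), the number $N'$ of particles that are not single satisfies $N'\1_{t<\tau}\prec1+N\theta$.

Let $\rho\ge\rho_0$ be a negative power of $N$ such that $\rho^{-s-1}(\theta+N^{-1})$ is still at most a negative power of $N$. Put $\omega=\kappa\1_{B_\rho}$ and $\phi=\omega/N+\omega^2/N^2$. Fix a possible value $\C_0$ of $\C_i(t)$, and condition under $\Q$ on its driving paths. Lemma \ref{trees}(iii), \eqref{phi}, \eqref{Khas} and (F3) give, on $\{t<\tau,\ \C_i(t)=\C_0\}$,
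\[
\sum_{j\notin\C_0}\frac{\omega(X_i(t)-X_j(t))}N\wedge1\prec1,\qquad\sum_{j\notin\C_0}\int_0^t\phi(X_i-X_j)\prec\rho+\eta .
\]
We take a union bound over $\C_0$, and over $t$ in a grid of sufficiently small polynomial mesh. Before $\tau$, the cluster $\C_i$ has at most $k_*$ intervals of constancy. We use the second bound at the last grid point of each interval. The remaining times contribute less than $N^{-1}$. By \eqref{CS} and (F4),
\[
\int_0^{\tau\wedge t_*}\Big(\frac1N\sum_{j\notin\C_i(t)}\omega(X_i-X_j)\Big)^2\d t\prec\rho+\eta .
\]
By \eqref{v},
\[
|v_i|\le\frac CN\sum_{j\notin\C_i}\omega(X_i-X_j)+\frac CN\sum_{j\ne i}\omega(Y_i-Y_j)+C\rho^{-s-1}\frac{N'}N .
\]
By Proposition \ref{apriori}(c), $|\mathsf e_i|$ obeys the same bound with an added constant, w.o.p.\ at each time. We now use Proposition \ref{apriori}(b) and (F4). For small $c$, they show that w.o.p.\ neither of the last two conditions in \eqref{stop} is met. This proves \eqref{tau}.

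The first bound of the proposition follows from \eqref{tau} and Lemma \ref{trees}(ii). Lemma \ref{trees}(i) also gives
\begin{equation}\label{disp}
\sup_{t\le t_*}\big(|X_i-Z_i|+|Y_i-Z_i|\big)\le C\sqrt{t_*}\log N\qquad\text{on }\Omega_1\cap\{\tau>t_*\}.
\end{equation}

{\bf Step 2.- The size of $v$.} We bound $J_{S,i}(t)$ for $t\le t_*$. The complement of $\Omega_1$ contributes negligibly. Let $\varphi_j=P_t\bar f_j^0$ be the density of $Y_j(t)$ under $\Q$. We split the sum in \eqref{v} into two parts.

Consider first those $j$ whose cluster $\C$ does not meet $S$. Here $2\le|\C|\le k_*$, and under $\Q$ the isolated system of $\C$ is independent of $Y_S$. Apply Lemma \ref{trees}(iii) to $\kappa\1_{B_1}$, and Lemma \ref{trees}(ii) to $\kappa\1_{B_1^c}\le1$. The contribution to $J_{S,i}$ is at most
\[
N^{-1+o(1)}\sum_{k=2}^{k_*}N^k(\theta/N)^{k-1}\varphi_S\le N^{o(1)}\theta\,\varphi_S .
\]
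For $S=\{i\}$ there are no other terms, so $\E|v_i|\le N^{o(1)}\theta$.

The other $j$ lie in the union $(S-i)\cup S'$ of the clusters of $S-i$. This union does not contain $i$, and $\mathcal J(S-i,S')$ holds. Sum over $S'$ and condition on $Y_S(t)$ under $\Q$. The contribution is at most
\[
N^{-1+o(1)}\varphi_S(x_S)\int\kappa(x_i-y)\,\mathfrak m(x_{S-i},\d y).
\]
Here the measure $\mathfrak m$ does not depend on $x_i$, and it has mass at most $N^{o(1)}$ by Lemma \ref{trees}(ii). By \eqref{interp} and Minkowski's inequality, the norm $\|\cdot\|_*$ of this term is at most
\[
N^{-1+o(1)}\sup_y\|\kappa(\cdot-y)\|_{L^p(\varphi_i)}\le N^{o(1)}(N^{-1}+\eta r^{\nu-1}).
\]
Both $\theta$ and $\eta r^{\nu-1}$ are at most $N^{-\zeta_0+C\delta}$. So Proposition \ref{corr} applies with $\vartheta=N^{C\delta}(N^{-1}+N^{-\zeta_0})$. \qed

\section{Distance between intermediate PDEs and the limit}\label{secpde}
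\begin{proof}[Proof of Proposition \ref{PDEerr}]
Outside $B_{2\eps}$, Taylor's formula and the symmetry of $\chi$ give $|\nabla^l(V^\eps-V)|\le C\eps^2|x|^{-s-2-l}$ for $l=0,1$. If $s=d-2$, this difference vanishes there, because $V$ is harmonic. Its integral over $B_{2\eps}$ is $O(\eps^{d-s-l})$. Hence
\[
\|V^\eps-V\|_{L^1+L^\infty}\le C\eps^2,\qquad\|K-K^0\|_{L^1+L^\infty}\le Cr .
\]
Both $g$ and $\bar f$ satisfy Duhamel's formula. The difference of their fluxes is
\begin{equation}\label{diff}
\sum_\beta a_{\alpha\beta}\big[(g_\alpha-\bar f_\alpha)K*g_\beta+\bar f_\alpha K^0*(g_\beta-\bar f_\beta)+\bar f_\alpha(K-K^0)*g_\beta\big].
\end{equation}
The function $y(t)=\|g-\bar f\|_{L^1\cap L^\infty}$ is bounded for fixed $N$. It satisfies
\[
y(t)\le C\int_0^t(t-u)^{-1/2}(1+y)(y+r)\,\d u .
\]
A continuity argument and Gronwall's inequality give $y\le Cr$ for large $N$.

For any kernel $k$ we have
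\begin{equation}\label{conv}
\|\phi_1\,(k*\phi_2)\|_{L^1}\le C\|\phi_1\|_{L^1\cap L^\infty}\|k\|_{L^1+L^\infty}\|\phi_2\|_{L^1}.
\end{equation}
So $y_e(t)=\|g(t,\cdot+e)-g(t)\|_{L^1}$ satisfies $y_e(t)\le C|e|t^{-1/2}+C\int_0^t(t-u)^{-1/2}y_e\,\d u$. This gives $\|\nabla g\|_{L^1}\le Ct^{-1/2}$.

Finally, write $(K-K^0)*g=(K-K^\eps)*g-(V^\eps-V)*\nabla g$ in \eqref{diff}. By \eqref{conv},
\[
\|g-\bar f\|_{L^1}(t)\le C\max|a_{\alpha\beta}|\int_0^t(t-u)^{-1/2}\big(\|g-\bar f\|_{L^1}+\eps^2u^{-1/2}+\|K-K^\eps\|_{L^1}\big)\d u .
\]
Gronwall's inequality gives the last bound.
\end{proof}

\section{Optimality of the exponent}\label{opt}
We prove Theorem \ref{main}(ii). Write $a=a_{11}<0$, and translate so that $\bar f^0$ has mean zero. For small $|a|$, a contraction argument gives a solution on $[0,T]$. It is bounded uniformly in $a$, and it tends to the heat flow in $C([0,T];L^2)$ as $a\to0$. Hence $q_t(z)=\int\bar f(t,x)\bar f(t,x-z)\,\d x$ is bounded, and is bounded below near $z=0$, uniformly in $t$ and in small $a$.

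Let $U^\eps(z)=z\cdot K^\eps(z)$ and $U^0(z)=s|z|^{-s}$. The measure $-\Delta V$ is a Dirac mass or a positive radially decreasing function. So mollification lowers its mass in every centred ball, and the divergence theorem gives $0\le U^\eps\le U^0$. Moreover
\begin{equation}\label{bias}
c\eps^2\le\int(U^0-U^\eps)\,q_t\le C\eps^2 ,
\end{equation}
with $c$ and $C$ independent of $a$. The upper bound is obtained as in Section \ref{secpde}. If $s=d-2$, the lower bound comes from a ball $B_{c\eps}$ on which $U^\eps\le U^0/2$. If $s<d-2$, it follows from Fatou's lemma, because $\eps^{-2}(U^0-U^\eps)$ tends to a positive multiple of $|z|^{-s-2}$.

Let $\Delta_N=\sup_t\|f^{(2)}_{N,\eps}-\bar f^{\otimes2}\|_{L^1}$, and put $t_*=T$ if $\ell\le1/s$. For $t\le t_*$ and any $A$, we have $\P(|X_1(t)|>\log^2N)\le CN^{-A}$. This follows from \eqref{hatY}, from the bound $|X_1-Y_1|\le r$ of Section \ref{crit}, or from \eqref{disp}, according to the value of $\ell$. Also $\E|X_1|^4\le N^C$, and $\bar f$ has Gaussian tails. Hence for $i,j\in\{1,2\}$,
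\begin{equation}\label{mom}
\Big|\E X_i\cdot X_j-\int x_i\cdot x_j\,\bar f^{\otimes2}\Big|\le N^{o(1)}\Delta_N+N^{-2}.
\end{equation}
The virial identities are
\begin{equation}\label{vir}
\frac{\d}{\d t}\E|X_1|^2=2d\sigma+a\,\frac{N-1}N\,\E U^\eps(X_1-X_2),\qquad\frac{\d}{\d t}\int|x|^2\bar f=2d\sigma+a\int U^0q_t .
\end{equation}
Let $\rho\le1$ and $U_\rho=U^\eps\1_{B_\rho}$. Since $U^\eps-U_\rho\le C\rho^{-s}$, \eqref{mom} and \eqref{vir} give
\begin{equation}\label{V}
\Big|\int_0^{t_*}\Big(\E U_\rho(X_1-X_2)-\int U_\rho q_t-\int(U^0-U^\eps)q_t\Big)\d t\Big|\le N^{o(1)}\rho^{-s}\Delta_N+\frac CN .
\end{equation}

{\bf Case 1.- $\zeta=1$.} Here we can take $t_*=T$. The forces cancel in $\sum_iX_i$, so
\[
\E|X_1(T)|^2+(N-1)\,\E X_1(T)\cdot X_2(T)=\int|x|^2\bar f^0+2d\sigma T .
\]
The mean of $\bar f$ stays zero. So \eqref{mom} and \eqref{vir} give $|a|\int_0^T\!\int U^0q_t\le N^{1+o(1)}\Delta_N+N^{-1}$, as required.

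{\bf Case 2.- $\zeta=2\ell<1$ and $\ell\le1/s$.} Let $\bar H(t,z)=\int H\,\d y$, with $H$ from \eqref{H}. Integrate \eqref{H} in $y$, and use $G_u\kappa\le C(|z|+R_u)^{-s-1}$. This gives
\[
|\bar H|\le C|a|(1+\sup|\bar H|)\,N^{-1}(|z|+\eps)^{-s},
\]
with $C$ independent of $a$. For small $|a|$ it follows that $\sup|\bar H|\le1$. Therefore
\[
\int U_\rho|\bar H|\le C|a|\big(\eps^{d-s}+N^{-1}\log N\big)\le C|a|\eps^2 .
\]
We have $\|U_\rho\|_{L^1\cap L^{p'}}\le C\rho$. By \eqref{D} and Propositions \ref{corr} and \ref{PDEerr}, the rest of $f^{(2)}_{N,\eps}-\bar f^{\otimes2}$ contributes at most $C\rho(\mu+\eps^2)$ when tested against $U_\rho$. This is $o(\eps^2)$ for $\rho=\eps^{2\varrho}$. For small $|a|$, \eqref{bias} and \eqref{V} then give $\Delta_N\ge N^{-o(1)}\eps^{2+2s\varrho}$, and $\varrho$ is arbitrarily small.

{\bf Case 3.- $\zeta=2\ell<1$ and $\ell>1/s$.} Now $N^{-\zeta_0}\le\eps^2$. Take $t_*=N^{-\sqrt\delta}$ in Proposition \ref{cluster}. For small $\delta$, the quantities $\|f_{12}-g_{12}\|_*$, $\E|Y_1||v_1|$ and $\|K-K^\eps\|_{L^1}$ are all $o(\eps^2)$. We use the virial identity for $Y$, in which $0\le z\cdot K\le U^\eps$. With \eqref{bias} and Proposition \ref{PDEerr}, it gives
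\[
\frac{\d}{\d t}\Big(\E|Y_1|^2-\int|x|^2\bar f\Big)\ge|a|(c-C|a|)\eps^2-o(\eps^2).
\]
By \eqref{disp}, $\big|\E|X_1(t_*)|^2-\E|Y_1(t_*)|^2\big|\le N^{o(1)}\theta\sqrt{t_*}=o(t_*\eps^2)$. So \eqref{mom} gives $\Delta_N\ge N^{-\sqrt\delta-o(1)}\eps^2$, and $\delta$ is arbitrarily small.

{\bf Case 4.- $\ell>1/s$ and $\zeta=\zeta_0<\min\{2\ell,1\}$.} Take $t_*=N^{-d\delta}$ and $\rho=N^{-\sqrt\delta}$. Then $\theta=N^{-\zeta_0-2\delta}$, so Section \ref{below} applies even if $s=d-2$. Let $U'=U^\eps\1_{B_{2r}}$ and $U''=U_\rho-U'$. We claim that for small $\delta$,
\begin{equation}\label{two}
\int_0^{t_*}\E U'(X_1-X_2)\,\d t\ge N^{-\zeta_0-C\delta},\qquad\E U''(X_1-X_2)\ge\int U_\rho q_t-\rho N^{-\zeta_0+C\delta}.
\end{equation}
Inserting these bounds and \eqref{bias} into \eqref{V} gives $\Delta_N\ge\rho^sN^{-\zeta_0-C\delta}$, which is the assertion.

We begin with the second bound in \eqref{two}. It holds with $Y$ in place of $X$, by Propositions \ref{cluster} and \ref{PDEerr} and because $\int U'q_t\le Cr^{d-s}$. It remains to discard the event that particle $1$ or $2$ is not single. Before $\tau$, this event implies $\mathcal J(\{1,2\},S')$ for some $S'\ne\emptyset$, or $\mathcal J(\{1,2\})$. By \eqref{dom} and Lemma \ref{trees}(ii), the first alternative contributes at most $N^{o(1)}\theta\rho$ to $\E U''(Y_1-Y_2)$. With $\bar\rho=N^{-(d-2)/(ds)}$, the second contributes at most
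\[
N^{o(1)}\big(\bar\rho^{\,d-s}+\bar\rho^{\,-s}\theta/N\big)\le N^{-\zeta_0-2/d+o(1)} .
\]

For the first bound, let $\xi=X_1-X_2$ in the isolated system of $\{1,2\}$ under $\Q$. It is a Brownian motion until $|\xi|\le r$. From a point with $|\xi(0)|$ comparable to a small multiple of $\sqrt{t_*}$, it reaches radius $r$ before time $t_*/2$ with probability at least $c(r/\sqrt{t_*})^{d-2}$. Since $q_0\ge c$ near $0$, this happens with total probability at least $ct_*r^{d-2}$.

From then on, $\xi$ has generator $\mathsf L=2\sigma(\Delta+\nabla\Psi\cdot\nabla)$, where $\Psi=|a|V^\eps/(\sigma N)$. Let
\[
\phi(z)=\int_{|z|}^\infty w^{1-d}e^{-\Psi(w)}\big(1-\psi(w/\eps)\big)\,\d w .
\]
We have $\Psi(w)\ge c/(Nw^s)$ for $w\ge\eps/2$, and $\Psi\le C$ for $w\ge r$. Hence
\[
\sup\phi\le CN^{(d-2)/s},\qquad\phi(r)-\phi(2r)\ge cr^{2-d},\qquad|\mathsf L\phi|\le C\eps^{-d}\exp(-cN^{\ell s-1}).
\]
The last bound is negligible because $\ell>1/s$. By optional stopping, $\xi$ stays in $B_{2r}$ until time $t_*$ with conditional probability at least $cr^{2-d}N^{-(d-2)/s}$.

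While it stays there, $\d|\xi|^2=(4d\sigma-4|a|N^{-1}U^\eps(\xi))\,\d t+\d M$, where the martingale $M$ is $O(r\log N)=o(t_*)$ w.o.p. So the event $\mathcal E=\{\int_0^{t_*}U'(\xi)\ge cNt_*\}$ satisfies
\[
\Q(\mathcal E)\ge ct_*N^{-(d-2)/s}.
\]
This event depends only on the driving paths of $1$ and $2$, so (F2) gives $\P(\mathcal E)\ge N^{-o(1)}\Q(\mathcal E)$. By \eqref{tau}, \eqref{dom} and Lemma \ref{trees}(ii), the part of $\mathcal E$ on which $\tau\le t_*$, or on which another particle links to $\{1,2\}$, has probability at most $N^{o(1)}\theta\,\Q(\mathcal E)$. On the rest of $\mathcal E$, the true difference $X_1-X_2$ equals $\xi$. The first integral in \eqref{two} is therefore at least $N^{1-o(1)}t_*^2N^{-(d-2)/s}$. This proves \eqref{two} and Theorem \ref{main}(ii). \qed

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{kernel}}
For \eqref{k1}, use H\"older's inequality in $x_j$ where $|x_i-x_j|\le1$, and Minkowski's inequality elsewhere.

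Split $\kappa_a=\kappa'+\kappa''$, where $\kappa'=\kappa_a\1_{B_{\sqrt u}}$. On $\R^d$, for $1\le q\le p'$,
\[
\kappa''\le C(|z|+R_u)^{-a},\qquad\|\kappa'\|_{L^q}\le Cu^{d/(2q)}R_u^{-a},\qquad\|G_u\|_{L^p}=Cu^{-d/(2p')}.
\]
Hence
\[
\|G_u\|_{L^p}\|\kappa'\|_{L^{p'}}+\|\kappa''\|_{L^\infty}\le CR_u^{-a},\qquad\|G_u\|_{L^p}\|\kappa'\|_{L^1}+\|\kappa''\|_{L^p(B_1)}\le C\Lambda_a(u).
\]
These bounds and Young's inequality give \eqref{k3}.

For \eqref{k2}, let $a=s+1$, and let $A$ be the set of variables that carry the $L^p$ norm. If $i,j\notin A$, both bounds follow as for \eqref{k1}. If $i$ or $j$ lies in $A$, the first bound follows from \eqref{k3} in that variable.

In the second bound, H\"older's inequality shows that $\kappa''$ contributes at most
\[
C\sup_x\|\kappa''(x-\cdot)\|_{L^p(g_j)}\|F'\|_*\le C\Lambda_a(u)\|F'\|_* .
\]
For $\kappa'$ and $j\in A$, smoothing in $x_j$ gives the factor $\|G_u\|_{L^p}\|\kappa'\|_{L^1}\|g_j\|_{L^\infty}$. If $i\in A$ and $j\notin A$, we smooth in $x_i$. By Minkowski's inequality, the $L^1(\d x_j;L^p(\d x_A))$ norm is at most
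\[
\|G_u\|_{L^p}\iint\kappa'(x_i-x_j)\,g_j\,\|F'\|_{L^p(\d x_{A-i})}\,\d x_i\,\d x_j\le\|G_u\|_{L^p}\|\kappa'\|_{L^1}\|g_j\|_{L^{p'}}\|F'\|_{L^p(\d x_A)} .
\]
Integrating in the remaining variables completes the proof. \qed

\subsection{Proof of Lemma \ref{escape}}
Call a configuration $L$-separated if all mutual distances are at least $L$. For free Brownian motions started from such a configuration, the Green function gives $\E\mathcal A\le CL^{-s'}$, because $2<2+s'<d$. The squared drift is at most a constant times the integrand of $\mathcal A$. Apply Girsanov's theorem up to the time at which this integral reaches $1$, and then the Cauchy--Schwarz inequality. For the true process this gives $\P(\mathcal A>1)\le CL^{-s'/2}$, which is at most $1/2$ for a large fixed $L$.

The drift is bounded, and a set of bounded volume has Gaussian measure bounded away from $1$. So from any starting point, the configuration at time $1$ is $L$-separated with probability at least $c$. Thus $\P(\mathcal A\le k^2+1)\ge c/2$ uniformly. Now apply the strong Markov property each time the integral grows by $k^2+2$. \qed

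\subsection{Proof of Lemma \ref{trees}}
(i) We prove the following claim by induction on $k$. If a subset of $k$ particles stays at distance more than $\bar r$ from the others during a subinterval, then each of its particles moves by at most $c_kM\bar r$ there. We may take $c_k$ increasing.

The external forces on the subset are at most $C\bar r^{-s-1}/N\le C/\bar r$. By \eqref{DB}, its internal forces cancel in the barycentre with weights $\pi_i$. So this barycentre moves by at most $CM\bar r$, which settles the case $k=1$.

For $k>1$, put $R=k(2c_{k-1}+2)M\bar r$. Until the diameter of the subset is first at least $R$, each particle moves by at most $2R+CM\bar r$. At that time the subset splits into two nonempty parts at distance at least $R/k$. By the induction hypothesis and continuity, these parts stay more than $\bar r$ apart, and their particles move by at most $c_{k-1}M\bar r$ afterwards. This proves the claim.

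(ii) Fix the increments of all driving paths. Let $M\ge1$ be the least number such that they oscillate by at most $Mr$ on intervals of length $r^2$. Put $\mathsf v=M^dt_*r^{d-2}$. We claim that, for any starting points of $S$, the set of starting points of $S'$ for which $\mathcal J(S,S')$ holds has Lebesgue measure at most $C\mathsf v^{|S'|}$.

We argue by induction on $|S'|$, the empty case being trivial. Order the links by time, breaking ties in a fixed way. Consider the link after which all of $S'$ is connected to $S$. It attaches one component $S''\subset S'$. Until that moment, $S''$ and $S\cup(S'\setminus S'')$ evolve as isolated systems. So $\mathcal J(S,S'\setminus S'')$ and $\mathcal J(S'')$ hold, and the two isolated systems come within distance $r$ of each other.

Fix $j\in S''$ and the starting points of $S''$ relative to that of $j$. By (i), applied on $\lceil t_*/r^2\rceil$ intervals, the translations of $S''$ that produce such an approach have volume at most $C\mathsf v$. The event $\mathcal J(S'')=\mathcal J(\{j\},S''-j)$ is translation invariant. By induction, the measure is at most
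\[
\sum_{S''}C\mathsf v\cdot\mathsf v^{|S''|-1}\cdot\mathsf v^{|S'\setminus S''|}\le C\mathsf v^{|S'|}.
\]
The initial densities are bounded, and $\E M^q\le C_q\log^qN$ for Brownian paths. This gives both assertions of (ii).

(iii) Let $\beta$ be the average of the $2|\C|$ Brownian motions $Y_i-Y_i(0)$ and $Y_i'$, with weights proportional to $1/\sigma_i$. Then $\beta$ is independent of the deviations of these paths from $\beta$. By equivariance, $X_j=Y_j(0)+\beta+y$. Here the path $y$ and the event $\mathcal J(\C)$ depend only on the deviations and on the relative starting points.

Bound the initial densities by a constant, and integrate first over $x=Y_j(0)$ and $\beta$. Then apply the claim in (ii), with the deviations as increments, and average over them. The argument for $Y_j$ is the same. \qed

\end{document}
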